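\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Fusion of necklace rings into dissipative solitons of any vorticity:
a proof, and a second fusion channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the two-dimensional cubic-quintic complex Ginzburg-Landau
equation indicate that a necklace with $2N$ beads and topological charge $M$
fuses into a soliton of vorticity $|N-M|$. We prove that such fusion occurs. For
any $S_0$ we find an open set of coefficients for which the equation has solitons
of all charges $|S|\le S_0$. The fundamental soliton is asymptotically stable
against arbitrary small perturbations, and the vortices against those which keep
the symmetry of the necklace. For an open set of radial profiles and all large
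$N$, the necklace with $M=N+S$ converges exponentially to the soliton of charge
$S$. No spectral assumption or numerical input is used. We also show that the
$|N-M|$ rule is not universal: intense necklaces can fuse into solitons of charge
$M-3N$, which is absent from the input.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The complex Ginzburg-Landau (CGL) equation with the cubic-quintic (CQ)
nonlinearity is a basic model of self-trapping in media with gain and loss
\cite{Aranson,Review}. In two dimensions (2D), simulations produce stable
fundamental solitons \cite{Thual} and vortices \cite{Crasovan}.

Necklace beams were introduced for conservative media \cite{Soljacic}. He,
Malomed and Wang \cite{He07} found numerically that, in the CQ-CGL model, a
necklace with $2N$ beads and charge $M$ fuses into a soliton of vorticity
$|N-M|$. Their explanation is that the input consists of the angular harmonics
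$M\pm N$, and diffusion removes the higher one. Later simulations covered
phase-modulated necklaces and saturable media \cite{He12}.

To our knowledge, fusion has not been proved, and neither has the stability of
the solitons which it produces. Stability theorems for weakly dissipative pulses
are available in one dimension \cite{Kapitula,KS}. In higher dimensions, standing
waves have been constructed for a single-power nonlinearity \cite{Cipolatti}.
The 2D theory of nonlinear stability \cite{BeynLorenz} and the recent analysis of
interacting 2D pulses \cite{Turner} take spectral stability as a hypothesis. For
the conservative CQ equation, the fundamental solitons are well understood
\cite{Lewin,Carles,Jiang}, while the spectra of vortices have been studied
numerically \cite{Pego}.

In this work we prove the existence of the solitons, their stability, and the
fusion. The main observation is that, for particular ratios of gain to loss, the
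damping of every oscillation mode of a soliton is a sum of positive terms, so the
modes need not be known. We then turn the two-harmonic argument of
Ref.~\cite{He07} into an estimate, and find a second channel of fusion, opened by
the quintic term, for which that argument gives the wrong vorticity.

\section{THE MODEL}

In the notation of Ref.~\cite{He07}, the equation is
\begin{equation}\label{cgl}
iu_Z+i\alpha u+(1/2-i\beta)\Delta u+(1-i\varepsilon)|u|^2u-(\nu-i\mu)|u|^4u=0,
\end{equation}
where $\Delta=\partial_X^2+\partial_Y^2$ and $\alpha,\beta,\varepsilon,\mu>0$.
Equivalently, $u_Z=D\Delta u-\alpha u+\mathcal N(u)$, with $D=\beta+i/2$ and
$\mathcal N(u)=(\varepsilon+i)|u|^2u-(\mu+i\nu)|u|^4u$. The input is
\begin{equation}\label{input}
u(0,r,\theta)=F(r)\cos(N\theta)\,e^{iM\theta}.
\end{equation}
We put $\|\cdot\|=\|\cdot\|_{L^2}+\|\cdot\|_{L^\infty}$ and allow any complex
profile with $\|(1+r)^4F\|<\infty$. This includes the choice
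$F=A\,\mathrm{sech}[(r-R_0)/w]$ of Ref.~\cite{He07}. Norms, the $L^2$ product
$\langle\cdot,\cdot\rangle$, and integrals without limits refer to the plane.
The letters $C,c$ denote positive constants.

The propagator $T(Z)=e^{Z(D\Delta-\alpha)}$ is a convolution with an integrable
Gaussian. Duhamel's formula therefore gives a unique solution, which depends
continuously on the input and exists as long as it stays bounded. Since
$\|T(Z)\|_{L^2\to H^{3/2}}\le CZ^{-3/4}$, two solutions bounded by $B$ on
$[0,Z_0]$ satisfy
\begin{equation}\label{smooth}
\|u(Z_0)-v(Z_0)\|_{H^{3/2}}\le C(B,Z_0)\,\|u(0)-v(0)\|_{L^2}.
\end{equation}
Recall that $H^{3/2}$ is an algebra whose norm controls $\|\cdot\|$. By
uniqueness, the solution keeps the symmetry of the input,
\begin{equation}\label{sym}
u(Z,r,\theta+\pi/N)=e^{i\pi(M-N)/N}u(Z,r,\theta).
\end{equation}

A soliton of charge $S$ is a nonzero $H^2$ solution
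$e^{i\omega Z}U(r)e^{iS\theta}$. It decays exponentially in $r$, because the
Green's function of $\alpha+i\omega-D\Delta$ does (cf.\ Ref.~\cite{BeynOtten}).
Equation (\ref{sym}) restricts the charge of an emerging soliton to
$S\equiv M-N\pmod{2N}$, as in vortex transmutation \cite{Ferrando}.

Let $\mathcal L$ be the linearization about a soliton, with the factor
$e^{i\omega Z}$ removed. We call the soliton \emph{radially stable} if, on
perturbations $v(r)e^{iS\theta}$, zero is an algebraically simple eigenvalue of
$\mathcal L$ and the remaining spectrum lies in $\re z\le-c$. A fundamental
soliton is \emph{fully stable} if the same holds on all perturbations, with zero
of algebraic multiplicity three (phase and translations).

We use the principle of linearized stability in the following form
\cite{Henry,Pruss}. Suppose that a smooth semilinear parabolic equation has a
$k$-dimensional manifold of equilibria, at which zero has algebraic multiplicity
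$k$ and the remaining spectrum lies in $\re z\le-c$. Then solutions starting near
the manifold (here, in $H^{3/2}$) are global and converge exponentially to a
point of it.

\section{ANALYTICAL RESULTS}

\subsection{Outcomes of the evolution}

\begin{theorem}[Stable solitons]\label{T1}
Fix an integer $S_0\ge0$ and $\nu>0$. There is $a_0>3/16$ such that the following
holds for almost every $a\in(3/16,a_0)$ and all sufficiently small $\beta>0$. For
\begin{equation}\label{coef}
\alpha=2a\beta/\nu,\qquad\varepsilon=3\beta,\qquad\mu=10\beta\nu/3,
\end{equation}
and for all nearby values of the five coefficients, Eq.~(\ref{cgl}) has a fully
stable fundamental soliton and a radially stable vortex soliton of each charge
$1\le|S|\le S_0$.
\end{theorem}

Given a soliton of charge $S$, let $\mathcal B$ be its radial basin. This is the
set of profiles $g(r)\in L^2\cap L^\infty$ for which the solution with input
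$ge^{iS\theta}$ approaches the soliton in $H^{3/2}$, up to a phase.

\begin{theorem}[Fusion]\label{T2}
Let Eq.~(\ref{cgl}) have a radially stable soliton $U$ of charge $S$. For every
$B$, the basin $\mathcal B$ contains all $g$ with $|g|\le B$ that are sufficiently
close to $U$ in $L^2$. Consider either of the following inputs (\ref{input}).

(a) $M=N+S$, and $F$ is fixed, with $F/2\in\mathcal B$.

(b) $M=3N+S$ and $F=N^{2/5}F_0$, where $F_0\in C_c^\infty(0,\infty)$ is fixed,
$\kappa r^2|F_0|^4F_0\in\mathcal B$, and
\begin{equation}\label{kappa}
\kappa=-\frac{\mu+i\nu}{32}
\left(\frac{2}{12D+20\bar D}+\frac{3}{24D+32\bar D}\right).
\end{equation}
In both cases there are such profiles which are smooth and supported in an
annulus. For all sufficiently large $N$ the solution is global and, for some real
$\gamma$,
\begin{equation}\label{conv}
\|u(Z)-e^{i(\omega Z+\gamma)}Ue^{iS\theta}\|=O(e^{-cZ}),\qquad Z\to\infty.
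\end{equation}
The conclusion persists under small perturbations of the input which obey
Eq.~(\ref{sym}). For a fully stable soliton it persists, up to a translation,
under all small perturbations.
\end{theorem}

Together, the theorems establish fusion unconditionally on an open set of
coefficients. Case (a) is the rule of Ref.~\cite{He07}, with the sign of the
charge included. In case (b) that rule would give vorticity $2N+S$, whereas the
actual charge is $S$. Theorem~\ref{T1} is proved in the next two subsections, and
Theorem~\ref{T2} in the last two.

\subsection{Profiles of the fundamental and vortex solitons}

Multiply $u$ by $\sqrt\nu$, put $Z=\nu t$ and
$(X,Y)=\sqrt{\nu/2}\,(x_1,x_2)$, and let $\eta=2\beta$. With coefficients
(\ref{coef}), Eq.~(\ref{cgl}) becomes
\begin{equation}\label{scaled}
u_t=i(\Delta u+|u|^2u-|u|^4u)+\eta\Gamma(u),\qquad
\Gamma(u)=\Delta u-au+\tfrac32|u|^2u-\tfrac53|u|^4u.
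\end{equation}
We begin with $\eta=0$. Let $s=S^2$ and
$\Delta_S=\partial_r^2+r^{-1}\partial_r-s/r^2$. For a real profile $Q(r)$, put
$\rho=Q^2$ and
\[
P=\int\rho,\quad K=\int\Big(Q'^2+\frac{s\rho}{r^2}\Big),\quad
E=K+\int W(\rho),\quad W=\frac\rho3\Big(\frac34-\rho\Big)^2.
\]
Let $e(P)$ be the infimum of $E$ at fixed power $P$. It is continuous, and it is
attained by some $Q>0$ whenever $e(P)<3P/16$. Indeed, radial $H^1$ functions
embed compactly in $L^4$ and $L^6$, and a weak limit of smaller power could be
dilated so as to lower the negative quantity $E-3P/16$. For $S=0$ we take $Q$
nonincreasing, by rearrangement. A minimizer solves
\begin{equation}\label{nls}
-\Delta_SQ+\lambda Q-Q^3+Q^5=0.
\end{equation}
Variations of its amplitude and scale give, with $\delta=3/16-\lambda$,
\begin{equation}\label{poh}
K+\lambda P=\int(Q^4-Q^6),\qquad\int W=\delta P.
\end{equation}
Hence $0<\lambda<3/16$, and $Q$ decays exponentially. Equations (\ref{poh}) also
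give the net gain,
\begin{equation}\label{gain}
\langle\Gamma(Q),Q\rangle=P(h-a),\qquad h=\lambda+K/P,
\end{equation}
where $\Gamma$ acts on profiles with $\Delta$ replaced by $\Delta_S$. Define
\[
L_+=-\Delta_S+\lambda-3Q^2+5Q^4,\qquad L_-=-\Delta_S+\lambda-Q^2+Q^4.
\]
Then $L_-\ge0$, with kernel spanned by $Q$, and $L_+\ge0$ on $Q^\perp$. If $L_+$
is invertible on radial profiles, $Q$ lies on a smooth branch of solutions
parametrized by $\lambda$. A dot denotes $d/d\lambda$ along the branch, so that
$L_+\dot Q=-Q$.

\begin{lemma}\label{L1}
For each $S$ there is $a_S>3/16$ such that, for almost every $a\in(3/16,a_S)$,
some minimizer has $L_+$ invertible on radial profiles and satisfies $h=a$,
$\dot P>0$ and $\dot h<0$.
\end{lemma}

\emph{Proof. Step 1: preliminaries.} Differentiating Eq.~(\ref{nls}) gives
\begin{equation}\label{LQ}
L_+Q'=(2sQ-rQ')/r^3.
\end{equation}
Thus the restriction of $Q'$ to any maximal interval where $Q'<0$ is a negative
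direction of $L_+$. As $L_+$ has at most one negative eigenvalue, there is exactly
one such interval, $(r_1,\infty)$, with $r_1=0$ if $S=0$.

Suppose that $L_+\phi=0$ with $\phi\ne0$. Then $\phi$ is the second
eigenfunction, so it has exactly one zero $r_0>0$. We have $r_0>r_1$, since
$L_+\ge0$ on $(r_0,\infty)$ with the Dirichlet condition. Also $\phi\perp Q$:
otherwise, adding a multiple of $\phi$ to a negative direction would give a
negative direction in $Q^\perp$.

Let $q(x)$ be the front defined by $q'=-\sqrt{W(q^2)}$, $q(0)^2=3/8$. Its energy
is $\sigma=\int_{\mathbb R}(q'^2+W)\,dx=9/(32\sqrt3)$. The trial profile
$q(r-\ell)\min(r,1)$ has $P=3\pi\ell^2/4+O(\ell)$ and
$E=2\pi\sigma\ell+O(\ln\ell)$. Hence
\begin{equation}\label{upper}
\limsup_{P\to\infty}e(P)/\sqrt P\le c_*=3\sqrt\pi/8.
\end{equation}
Steps 2--4 provide a number $P_1$ such that
\begin{equation}\label{goal}
e(P_1)>c_*\sqrt{P_1},\quad\text{and for $P\ge P_1$ minimizers exist and have
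$L_+$ invertible.}
\end{equation}

\emph{Step 2: the case $S=0$.} We have $L_+Q=-2Q^3+4Q^5$ and
$L_+(rQ')=-2(\lambda Q-Q^3+Q^5)$. A zero mode $\phi$ is therefore orthogonal to
$Q^3$ as well as to $Q$. This is impossible, since $\phi Q[Q^2-Q(r_0)^2]$ has one
sign. (This nondegeneracy is known \cite{Lewin,Carles}.)

Broad Gaussians give $e(P)<3P/16$ for $P>4\pi$. Take $P_1=81\pi/16$. With the
Fourier kernel $e^{-2\pi ix\cdot\xi}$, the sharp Hausdorff-Young inequality
\cite{Beckner} reads $\int Q^4\le\frac{16}{27}\|\hat Q\|_{L^{4/3}}^4$. H\"older's
inequality with the weight $K/P+4\pi^2|\xi|^2$ gives
$\|\hat Q\|_{L^{4/3}}^4\le PK/\pi$. This known route to Gagliardo-Nirenberg
bounds \cite{Morosi} yields $I:=\int Q^4\le3K$ at $P=P_1$. Moreover
$\int Q^6>I^2/P_1$, strictly, because $Q$ is not constant. Thus
\[
e(P_1)>\frac{3P_1}{16}-\frac I6+\frac{I^2}{3P_1}\ge\frac{P_1}6=c_*\sqrt{P_1}.
\]

\emph{Step 3: shape and energy of broad vortices.} Let $S\ne0$. Take any sequence
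of minimizers with $P\to\infty$, passing to subsequences as needed. By
Eqs.~(\ref{poh}) and (\ref{upper}), $\delta=O(P^{-1/2})$. Equation (\ref{nls}) at
the maximum of $Q$ gives $\rho\le3/4+2\delta$. Elliptic estimates then bound the
derivatives of $Qe^{iS\theta}$ uniformly. Multiplying Eq.~(\ref{nls}) by $r^2Q'$
and integrating, we obtain
\begin{equation}\label{local}
r^2Q'^2=s\rho+r^2\tilde W-2\int_0^r\xi\,\tilde W\,d\xi,\qquad
\tilde W=W-\delta\rho.
\end{equation}
Now $\tilde W>0$ for $0<\rho<\bar\rho=3/4-\sqrt{3\delta}$, while
$\int\tilde W=0$. So $\rho$ reaches $\bar\rho$ at a first radius
$\bar r\le r_1$, and Eq.~(\ref{local}) gives
$2\int_0^{\bar r}\xi\tilde W\,d\xi\le s$. As $Q'$ is bounded, every fixed level
below $3/4$ is reached at a bounded radius.

Hence $Q$ converges locally to a solution $f$ of Eq.~(\ref{nls}) with
$\lambda=3/16$ and $\sup f^2=3/4$. The supremum is not attained, since $f''$
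would be positive there. It follows that $\bar r,r_1\to\infty$. Thus the core
profile $f$ is positive and nondecreasing, $f\sim\mathrm{const}\cdot r^{|S|}$ at
the origin, and $\int W(f^2)<\infty$ by Fatou's lemma.

Define $\ell>r_1$ by $\rho(\ell)=3/8$. Then $Q(\ell+x)$ converges locally to a
nonconstant solution of $q''=W'(q^2)q$. If $\ell-r_1$ were bounded, this solution
would touch the equilibrium $q^2=3/4$ with zero slope, which is impossible. So it
is monotone, tends to that equilibrium as $x\to-\infty$, and is the front $q$.

By the monotonicity of $Q$ on each side of $r_1$, the density is close to $3/4$
on $[C,\ell-C]$ and close to zero beyond $\ell+C$. There it decays at a uniform
exponential rate, by the maximum principle. Hence $P\ge c\ell^2$,
$\delta=O(1/\ell)$, and
\begin{equation}\label{power}
P\le3\pi\ell^2/4+C\ell.
\end{equation}

Put $d=3/4-\rho$. On $[\ell/2,\ell]$ we have $W\ge d^2/8$. Since
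$\int W\le C\ell$, this gives $\int_{\ell/2}^\ell d^2\,dr\le C$, and
$d(r_*)^2\le C/\ell$ at some $r_*\in[\ell/2,\ell]$. The function
$\Sigma=\sigma-d^2/(2\sqrt3)$ is nonnegative, vanishes at infinity, and satisfies
the Modica-Mortola inequality $|\Sigma'|=2\sqrt W|Q'|\le Q'^2+W$. Therefore
\[
\int_{r_*}^\infty(Q'^2+W)\,r\,dr\ge
r_*\Sigma(r_*)+\int_{r_*}^\ell\Sigma\,dr\ge\sigma\ell-C.
\]
The term $s\rho/r^2$ adds at least $c\ln\ell$ to $E$. With Eq.~(\ref{power}), we
obtain $e(P)>c_*\sqrt P$ for all large $P$.

\emph{Step 4: nondegeneracy of broad vortices.} We first show that
\begin{equation}\label{core}
y:=rf'/f<2s\qquad\text{for all }r>0.
\end{equation}
Here $\rho$, $d$ and $W$ refer to $f$. Put $b=y^2-r^2d^2/3$, so that
$\rho b=r^2(f'^2-W)$. Equations (\ref{local}) and (\ref{nls}), with $0<d\le3/4$,
give
\begin{gather}
\rho b=s\rho-2\int_0^r\xi W\,d\xi,\label{b}\\
rb'=-2y(y-s)-2b(y-1),\qquad
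ry'=s-y^2+r^2d(d-\tfrac12)\le s-b.\label{by}
\end{gather}
In particular $b\le s$. Suppose that $y(r_2)\ge2s$.

If $b(r_2)\ge0$, let $(r_3,r_2)$ be the largest interval ending at $r_2$ on which
$y>s$. Then $y(r_3)=s$, since $y(0)=\sqrt s\le s$. On this interval $b'<0$
wherever $b\ge0$, so $b\ge0$ throughout. By Eq.~(\ref{by}), the quantity
$b+(2/s)\int_s^y\xi(\xi-s)\,d\xi$ is nonincreasing there. But it is at most $s$
at $r_3$ and at least $5s^2/3$ at $r_2$, a contradiction.

If $b(r_2)<0$, let $r_4\le\infty$ be the next zero of $b$. If $r_4=\infty$, we
still have $\rho b\to0$: the limit exists by Eq.~(\ref{b}), while
$-r^2W\le\rho b<0$ and $\liminf r^2W=0$. On $(r_2,r_4)$ we have $f'<\sqrt W$.
Writing $d_j=d(r_j)$, we get from Eq.~(\ref{b})
\[
s(d_2-d_4)>2\int_{r_2}^{r_4}\xi W\,d\xi\ge
2r_2\int_{r_2}^{r_4}\sqrt W f'\,d\xi=\frac{r_2(d_2^2-d_4^2)}{2\sqrt3}.
\]
Hence $y(r_2)<r_2d_2/\sqrt3<2s$, again a contradiction. This proves
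Eq.~(\ref{core}).

Suppose now that zero modes $\phi$ exist along our sequence. On each side of
$r_0$, the function $|\phi|$ takes its maximum at a point where the potential
$s/r^2+\lambda-3Q^2+5Q^4$ is nonpositive. By Step 3, these two points lie in
$[C^{-1},C]\cup[\ell-C,\ell+C]$. Recall that $r_0>r_1\to\infty$.

If the inner point lies in $[C^{-1},C]$, normalize $\phi$ to one there. The limit
is a bounded nonnegative zero mode $\phi_\infty\neq0$ of the operator $L_+$ built
on $f$. It is $O(r^{|S|})$ at the origin, and decays exponentially because the
potential tends to $3/4$. Green's identity and Eq.~(\ref{LQ}) give
$\int\phi_\infty f(2s-y)r^{-3}=0$, contrary to Eq.~(\ref{core}).

Otherwise both points, and hence $r_0$, lie within $C$ of $\ell$. Then
$\phi(\ell+x)/\max|\phi|$ tends to a bounded nonzero solution of the equation
linearized about $q$, which vanishes somewhere. Such a solution is a multiple of
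$q'$, which has no zeros. This proves (\ref{goal}) for $S\ne0$.

\emph{Step 5: selection of the profile.} Consider
\[
\mathcal J=\big[E+(a-3/16)P\big]/\sqrt P.
\]
If $a-3/16$ is positive and small, Eqs.~(\ref{upper}) and (\ref{goal}) show that
the minimum of $\mathcal J$ over $P\ge P_1$ is attained at a minimizer $Q$ with
$P>P_1$. So $Q$ is an unconstrained local minimum of $\mathcal J$. Along its
branch, Eqs.~(\ref{nls}) and (\ref{poh}) give
\begin{equation}\label{grad}
\nabla\mathcal J=P^{-1/2}(a-h)Q,
\end{equation}
whence $h=a$ at $Q$. The solutions of Eq.~(\ref{nls}) with invertible $L_+$ form
countably many smooth curves. By Sard's theorem, $\dot h\ne0$ for almost every
$a$.

By Eq.~(\ref{grad}), the Hessian of $\mathcal J$ maps $\dot Q$ to
$-P^{-1/2}\dot hQ\ne0$. The Hessian is nonnegative, so its form is positive at
$\dot Q$; that is, $\dot h\dot P<0$. Finally, $\dot Q\notin Q^\perp$, it is
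$L_+$-orthogonal to $Q^\perp$, and $\langle L_+\dot Q,\dot Q\rangle=-\dot P/2$.
Thus $\dot P<0$ would imply $L_+\ge0$, contrary to Step 1. \hfill$\square$

\medskip
We record two consequences. First, $E=K+\delta P$ and $\dot E=\delta\dot P$ give
$\dot K=P$, so that
\begin{equation}\label{hdot}
\dot h=2-K\dot P/P^2.
\end{equation}
Second, $\langle L_+v,v\rangle>0$ for every nonzero radial $v\perp Q$. Indeed,
equality would make $L_+v$ a multiple of $Q$, and $v$ a multiple of
$\dot Q\notin Q^\perp$. For $S=0$ we also let $L_\pm$ act on nonradial functions.
In the first angular harmonic $L_+$ has the nodeless zero mode $Q'$. Hence
$L_+\ge0$ on all of $Q^\perp$, with equality only on the span of the
$\partial_jQ$.

\subsection{Existence and stability of the dissipative solitons}

We now prove Theorem~\ref{T1}. Take $a_0=\min_{|S|\le S_0}a_S$, and any $a$ for
which Lemma~\ref{L1} holds for all these charges.

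\emph{Existence.} The soliton is selected by the balance of gain and loss, as in
one dimension \cite{Malomed87,Fauve}. Consider
\[
-\Delta_SU+\omega U-|U|^2U+|U|^4U+i\eta\Gamma(U)=ikQ
\]
for $U=U_1+iU_2$, with $U_2\perp Q$ and $k$ real. At $U=Q$ and
$(\omega,\eta)=(\lambda,0)$, the linearization
$(U_1,U_2,k)\mapsto(L_+U_1,L_-U_2-kQ)$ is invertible. So $U$ and $k$ are smooth
functions of $(\omega,\eta)$. Multiplying by $\bar U$ and integrating the
imaginary part gives $k\int QU_1=\eta\,\re\langle\Gamma(U),U\rangle$. By
Eq.~(\ref{gain}) and $\dot h\ne0$, at $\eta=0$ the factor
$\re\langle\Gamma(U),U\rangle$ has a simple zero at $\omega=\lambda$. It
continues to a smooth curve $\omega(\eta)$, on which $k=0$ and $U$ is a soliton.

\emph{The linearization.} Write
$u=e^{i\omega t}(U+v_1+iv_2)e^{iS\theta}$, where $v=(v_1,v_2)$ is radial if
$S\ne0$ and arbitrary if $S=0$. After complexification,
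\[
\mathcal L_\eta=J\mathcal H_\eta-\eta\mathcal G_\eta,\qquad
J(v_1,v_2)=(v_2,-v_1).
\]
The operators $\mathcal H_\eta$ and $\mathcal G_\eta$ equal $-\Delta_S+\omega$
and $-\Delta_S+a$ plus symmetric matrix potentials (for $S=0$, read
$\Delta_S=\Delta$). The potentials depend smoothly on $\eta$ in $L^\infty$ and
vanish at infinity. Thus the spectrum in $\re z>-\eta a$ consists of isolated
eigenvalues of finite multiplicity. At $\eta=0$ we have
$\mathcal H_0=\mathrm{diag}(L_+,L_-)$ and
$\mathcal G_0=\mathrm{diag}(G_+,G_-)$, where
\[
G_+=-\Delta_S+a-\tfrac92Q^2+\tfrac{25}3Q^4,\qquad
G_-=-\Delta_S+a-\tfrac32Q^2+\tfrac53Q^4.
\]
Since $a-\lambda=K/P$, we obtain the identity for which the ratios (\ref{coef})
were chosen:
\begin{equation}\label{key}
G_++G_-=2(L_++K/P).
\end{equation}

\emph{Eigenvalues near zero.} Zero is an isolated eigenvalue of $\mathcal L_0$.
Its generalized kernel consists of blocks spanned by $(p_1,0)$ and $(0,p_2)$.
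The phase block has $(p_1,p_2)=(\dot Q,Q)$. For $S=0$ there are also two
translation blocks, with $(p_1,p_2)=(\partial_jQ,x_jQ)$. The Jordan chains stop
there, because $\langle p_1,p_2\rangle$, equal to $\dot P/2$ or $-P/2$, is
nonzero. The blocks have different parities in $x_1,x_2$, so they do not mix.

For small $\eta$, one eigenvalue of each block stays at zero by symmetry. The
other equals the trace of the perturbed block, which is, to first order, the
trace of $\eta\,\partial_\eta\mathcal L_\eta|_{\eta=0}$ projected on the
unperturbed block \cite{Kato}. The dual basis is $(p_2,0)$ and $(0,p_1)$, divided
by $\langle p_1,p_2\rangle$. The two contributions of
$J\partial_\eta\mathcal H_\eta$ cancel, because $\partial_\eta\mathcal H_\eta$ is
symmetric. Hence
\[
z=-\eta\,\frac{\langle(G_++G_-)p_1,p_2\rangle}{\langle p_1,p_2\rangle}
+O(\eta^2).
\]
By Eqs.~(\ref{hdot}) and (\ref{key}), the leading term is
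$2\eta P\dot h/\dot P$ for the phase block and $-2\eta K/P$ for the translation
blocks. Both are negative. A fixed small disc about zero contains no other
spectrum.

\emph{The other eigenvalues.} Suppose that
$\mathcal L_{\eta_n}v_n=z_nv_n$ with $v_n\neq0$, $\eta_n\downarrow0$,
$\re z_n\ge0$ and $|z_n|\ge c$. Pairing with $\mathcal H_{\eta_n}v_n$ gives
\begin{equation}\label{energy}
(\re z_n)\,\langle\mathcal H_{\eta_n}v_n,v_n\rangle
=-\eta_n\re\langle\mathcal G_{\eta_n}v_n,\mathcal H_{\eta_n}v_n\rangle.
\end{equation}
We show that both quadratic forms are positive along a subsequence, which is a
contradiction.

The first form is the sum of a fixed coercive form on $H^1$, a weakly continuous
form, and a form whose norm tends to zero. The second has the same structure on
$H^2$. Normalize $v_n$ in the relevant space, and pass to a weak limit $v$. It
suffices to show that either $v=0$ or the limiting form is positive at $v$.

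If $|z_n|\to\infty$, then $v_n=\mathcal L_{\eta_n}v_n/z_n\to0$ in $H^{-1}$, so
$v=0$. Otherwise we may assume that $z_n\to z\ne0$, and then
\[
L_-v_2=zv_1,\qquad L_+v_1=-zv_2
\]
for the components of $v$. Let $v\ne0$. The first equation gives $v_1\perp Q$.
Since $v\notin\ker\mathcal H_0$, the remarks following Lemma~\ref{L1} give
$\langle\mathcal H_0v,v\rangle>0$. Equation (\ref{energy}) at $\eta=0$ then shows
that $z$ is imaginary. Therefore
\[
\langle G_-v_2,L_-v_2\rangle=\langle\bar zv_2,G_-v_1\rangle
=\langle L_+v_1,G_-v_1\rangle,
\]
and Eq.~(\ref{key}) yields
\begin{equation}\label{damping}
\re\langle\mathcal G_0v,\mathcal H_0v\rangle
=2\|L_+v_1\|_{L^2}^2+\frac{2K}P\langle L_+v_1,v_1\rangle>0.
\end{equation}
The inequality is strict because $L_+v_1=0$ would force $v_2=0$ and then $v_1=0$.
This argument covers modes embedded in the continuous spectrum as well.

For fixed small $\eta>0$ the operator $\mathcal L_\eta$ is sectorial, so only
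finitely many eigenvalues lie in $\re z\ge-\eta a/2$. This gives the spectral
gap. As zero is algebraically simple on radial perturbations, $iU$ is not in the
range of $\mathcal L_\eta$. The implicit function theorem, with the phase fixed,
thus continues $(U,\omega)$ to all nearby coefficients of Eq.~(\ref{cgl}). The
linearization changes by an operator which is small from $H^2$ to $L^2$, and the
symmetries keep the zero modes in place, so the gap persists.
Theorem~\ref{T1} is proved. \hfill$\square$

\subsection{Fusion into the soliton of charge $M-N$}

We return to Eq.~(\ref{cgl}) with arbitrary coefficients. For $R\ge1$ and
$0<Z\le Z_1$,
\begin{equation}\label{fast}
\|T(Z)(Fe^{im\theta})\|\le
C(Z_1)\,\|(1+r/R)^4F\|\,(1+m^2Z/R^2)^{-2}.
\end{equation}
To see this, let $g=Fe^{im\theta}$. Since
$\partial_\theta g=\partial_Y(Xg)-\partial_X(Yg)$, the function
$m^4g=\partial_\theta^4g$ is a sum of terms $\partial^j(p_jg)$, where
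$\partial^j$ is a derivative of order $j\le4$ and $p_j$ is a polynomial of degree
$j$. Moving the derivatives onto the Gaussian bounds the image of each term by
$C(R^2/Z)^{j/2}\|(1+r/R)^4F\|$. Together with the boundedness of $T$, this gives
Eq.~(\ref{fast}).

\begin{proposition}\label{P1}
Let $u$ and $v$ be the solutions with inputs (\ref{input}) and
$\frac12Fe^{i(M-N)\theta}$, and let $m=|M+N|$. Suppose that
$\|(1+r/R)^4F\|\le B$, and that $\|v\|\le B$ on $[0,Z_1]$. There is $C$,
depending only on $B$, $Z_1$ and the coefficients, such that for $m\ge CR$ and
$0\le Z\le Z_1$,
\begin{equation}\label{reduce}
\|u(Z)-v(Z)\|\le C\big[(1+m^2Z/R^2)^{-2}+(R/m)^2\big].
\end{equation}
The statement also holds with the $L^\infty$ norm throughout.
\end{proposition}

\emph{Proof.} Let $\psi=T(Z)(\frac12Fe^{i(M+N)\theta})$. By Eq.~(\ref{fast}),
$\int_0^{Z_1}\|\psi\|\,dZ\le C(R/m)^2$. The remainder $\chi=u-v-\psi$ obeys
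\[
\chi(Z)=\int_0^ZT(Z-Z')\big[\mathcal N(v+\psi+\chi)-\mathcal N(v)\big]dZ'.
\]
As long as $\|\chi\|\le1$, the integrand is bounded by $C(\|\psi\|+\|\chi\|)$,
and Gronwall's inequality gives $\|\chi\|\le C(R/m)^2$. For large $m/R$ this is
below one, so the estimate holds up to $Z_1$. All steps apply equally in
$L^\infty$. \hfill$\square$

\medskip
For the sech profile with fixed $A$ and $w$, one may take $R=1+R_0$ in the
$L^\infty$ version. The beads thus merge into a ring over a distance of order
$R^2/(M+N)^2$. For $M$ close to $N$ the small parameter is $R/N$, in agreement
with the linear growth of the fusion threshold with $N$ seen in
Ref.~\cite{He07}. If both $|M\pm N|$ are large compared with $R$, the same proof
applies with $v=0$ and both harmonics included in $\psi$. Then $u(1)$ is small,
and the necklace decays because $\alpha>0$.

To pass to $Z\to\infty$ we need a neighborhood of the soliton, independent of
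$N$, in which all fields with symmetry (\ref{sym}) are attracted to it. The
operator $\mathcal L$ couples the harmonic $S+k$ only to $S-k$. On the harmonics
with $|k|\ge k_0>|S|$,
\[
\re\langle\mathcal Lv,v\rangle\le-\alpha\|v\|_{L^2}^2
-\int\Big[\frac{\beta(k_0-|S|)^2}{r^2}-C|U|^2\Big]|v|^2
\le-\alpha\|v\|_{L^2}^2
\]
for large $k_0$, since $r|U|$ is bounded. Let $\mathcal Y$ be spanned by these
harmonics and by the harmonic $S$. By radial stability, the principle of
linearized stability applies to Eq.~(\ref{cgl}) with its nonlinearity projected
on $\mathcal Y$. If $2N\ge k_0$ and $M-N\equiv S\pmod{2N}$, the fields obeying
Eq.~(\ref{sym}) form an invariant subspace of $\mathcal Y$ on which the projection
has no effect. This gives the required neighborhood in $H^{3/2}$.

\emph{Proof of Theorem~\ref{T2}(a).} Inputs bounded by $B$ give solutions which
are uniformly bounded on an interval depending only on $B$. So
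Eq.~(\ref{smooth}) proves the assertion about $\mathcal B$. In particular,
$\mathcal B$ contains smooth cutoffs of $U$ to an annulus.

Let $F/2\in\mathcal B$. The solution $v$ does not depend on $N$, and it lies in
the above neighborhood at some $Z_1>1$. By Eq.~(\ref{reduce}), $u$ is bounded on
$[0,Z_1]$ and $\|u(1)-v(1)\|=O(N^{-2})$. By Eq.~(\ref{smooth}), $u(Z_1)$ lies in
the same neighborhood for large $N$, which proves Eq.~(\ref{conv}). The assertions
about perturbed inputs follow from continuous dependence on $[0,Z_1]$. For a fully
stable soliton one applies the principle of linearized stability in the whole
space. \hfill$\square$

\subsection{Fusion into the soliton of charge $M-3N$}

\emph{Proof of Theorem~\ref{T2}(b).} The input now consists of the harmonics
$S+2N$ and $S+4N$. Both decay quickly, but the quintic term generates the
harmonic $S$ before they disappear.

Put $\tau=N^2Z$, $\zeta=e^{2iN\theta}$ and $\psi=T(Z)u(0)$. By Eq.~(\ref{fast}),
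\begin{equation}\label{psi}
\|\psi\|\le CN^{2/5}(1+\tau)^{-2},\qquad Z\le1.
\end{equation}
For bounded $\tau$, the function
\[
\Psi=\tfrac12F_0e^{iS\theta}(A_1\zeta+A_2\zeta^2),\qquad
A_1=e^{-4D\tau/r^2},\quad A_2=e^{-16D\tau/r^2},
\]
solves $\Psi_Z=D\Delta\Psi-\alpha\Psi$ with an error $O(N)$. The error acts over a
distance $O(N^{-2})$, so $\|N^{-2/5}\psi-\Psi\|=O(1/N)$. The coefficient of
$\zeta^0$ in $|\Psi|^4\Psi$ is
\begin{equation}\label{zeroth}
\tfrac1{32}|F_0|^4F_0\,e^{iS\theta}
\big(2A_1^3\bar A_1\bar A_2+3A_1^2A_2\bar A_2^2\big).
\end{equation}
Its integral over $0<\tau<\infty$, multiplied by $-(\mu+i\nu)$, is
$ge^{iS\theta}$ with $g=\kappa r^2|F_0|^4F_0$. Let
\[
\chi(Z)=-(\mu+i\nu)\int_0^ZT(Z-Z')\,|\psi|^4\psi\,dZ'.
\]
In the variable $\tau'=N^2Z'$, Eq.~(\ref{psi}) bounds the integrand by
$C(1+\tau')^{-10}$, so $\chi$ is uniformly bounded. For fixed $Z>0$ and $\tau'$,
the images of the terms $\zeta^k$ with $k\ne0$ tend to zero by Eq.~(\ref{fast}).
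Dominated convergence gives
\begin{equation}\label{kick}
\|\chi(Z)-T(Z)(ge^{iS\theta})\|\to0\quad\text{as }N\to\infty,\qquad0<Z\le1.
\end{equation}

The difference $\tilde u=u-\psi$ satisfies
\[
\tilde u=\chi+\int_0^ZT(Z-Z')\big[\mathcal N(\tilde u)+\mathcal R\big]dZ',
\]
where $\mathcal R=\mathcal N(\psi+\tilde u)-\mathcal N(\tilde u)
+(\mu+i\nu)|\psi|^4\psi$. While $\tilde u$ is bounded,
$\|\mathcal R\|\le C(\|\psi\|+\|\psi\|^4)$, and the integral of this bound is
$O(N^{-2/5})$ by Eq.~(\ref{psi}). Hence $\tilde u$ is uniformly bounded on some
interval $[0,Z_0]$ independent of $N$.

Let $v$ be the solution with input $ge^{iS\theta}$. Equation (\ref{kick}) and
Gronwall's inequality give $\|\tilde u(Z_0)-v(Z_0)\|\to0$, while
$\|\psi(Z_0)\|\to0$. Thus $\|u(Z_0)-v(Z_0)\|\to0$. Since $g\in\mathcal B$ and
$M-N\equiv S\pmod{2N}$, continuous dependence and the argument of case (a)
complete the proof of convergence and of its persistence.

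Finally, $\kappa\ne0$, because both fractions in Eq.~(\ref{kappa}) have positive
real parts. The map $z\mapsto|z|^4z$ is a homeomorphism of $\mathbb C$. So one can
solve $\kappa r^2|F_0|^4F_0=g$ for a cutoff $g$ of $U$ to a wide annulus, and
approximate $F_0$ uniformly by a smooth function. This gives the required
profiles. \hfill$\square$

\section{CONCLUSION}

We have proved that the 2D CQ-CGL equation has stable fundamental solitons and
radially stable vortices of any charge, and that necklaces with many beads fuse
into them. One set of coefficients serves any prescribed finite set of charges.
For these coefficients, Theorem~\ref{T1} also verifies the spectral hypothesis
used in the theory of interacting 2D pulses \cite{Turner}.

Symmetry fixes the final charge only modulo $2N$. The value $M-N$ found in
Ref.~\cite{He07} is selected by diffusion, while the value $M-3N$ is produced by
quintic wave mixing at amplitudes of order $N^{2/5}$. The second channel lies
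outside the range $M\le2N$ in which fusion was reported there, so it does not
conflict with those simulations.

The results have three limitations. First, the thresholds for $\beta$ and $N$ are
not explicit. Second, the unconditional statement concerns weak dissipation and
inputs whose effective profile ($F/2$, or $\kappa r^2|F_0|^4F_0$) is close to
that of the soliton. For the coefficients and the sech profile of
Ref.~\cite{He07}, Proposition~\ref{P1} holds as it stands, and Theorem~\ref{T2}
reduces fusion at large $N$ to a radial problem which we have not solved. Third,
we do not claim that the vortices withstand perturbations which break the
symmetry of the necklace.

\begin{thebibliography}{99}
\bibitem{Aranson} I. S. Aranson and L. Kramer, Rev. Mod. Phys. \textbf{74}, 99
(2002).
\bibitem{Review} B. A. Malomed, Chaos Solitons Fractals \textbf{163}, 112526
(2022).
\bibitem{Thual} O. Thual and S. Fauve, J. Phys. (Paris) \textbf{49}, 1829 (1988).
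\bibitem{Crasovan} L.-C. Crasovan, B. A. Malomed, and D. Mihalache, Phys. Rev. E
\textbf{63}, 016605 (2001).
\bibitem{Soljacic} M. Solja\v{c}i\'c, S. Sears, and M. Segev, Phys. Rev. Lett.
\textbf{81}, 4851 (1998); M. Solja\v{c}i\'c and M. Segev, \emph{ibid.}
\textbf{86}, 420 (2001).
\bibitem{He07} Y. J. He, B. A. Malomed, and H. Z. Wang, Opt. Express
\textbf{15}, 17502 (2007).
\bibitem{He12} Y. He, D. Mihalache, B. A. Malomed, Y. Qiu, Z. Chen, and Y. Li,
arXiv:1206.1900.
\bibitem{Kapitula} T. Kapitula, Physica D \textbf{116}, 95 (1998).
\bibitem{KS} T. Kapitula and B. Sandstede, Physica D \textbf{124}, 58 (1998).
\bibitem{Cipolatti} R. Cipolatti, F. Dickstein, and J.-P. Puel, arXiv:1404.6461.
\bibitem{BeynLorenz} W.-J. Beyn and J. Lorenz, Dyn. Partial Differ. Equ.
\textbf{5}, 349 (2008).
\bibitem{Turner} M. R. Turner and D. J. B. Lloyd, arXiv:2602.20741.
\bibitem{Lewin} M. Lewin and S. Rota Nodari, Calc. Var. Partial Differ. Equ.
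\textbf{59}, 197 (2020).
\bibitem{Carles} R. Carles and C. Sparber, arXiv:2002.05431.
\bibitem{Jiang} Y. Jiang, C. Wang, Y. Xiao, J. Zhang, and S. Zhu,
arXiv:2511.00474.
\bibitem{Pego} R. L. Pego and H. A. Warchall, J. Nonlinear Sci. \textbf{12}, 347
(2002).
\bibitem{BeynOtten} W.-J. Beyn and D. Otten, arXiv:1602.03393.
\bibitem{Ferrando} A. Ferrando \emph{et al.}, Phys. Rev. Lett. \textbf{95},
123901 (2005).
\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic
Equations} (Springer, Berlin, 1981), Sec.~5.1.
\bibitem{Pruss} J. Pr\"uss, G. Simonett, and R. Zacher, J. Differential Equations
\textbf{246}, 3902 (2009).
\bibitem{Beckner} W. Beckner, Ann. of Math. \textbf{102}, 159 (1975).
\bibitem{Morosi} C. Morosi and L. Pizzocchero, arXiv:1611.00734, and references
therein.
\bibitem{Malomed87} B. A. Malomed, Physica D \textbf{29}, 155 (1987).
\bibitem{Fauve} S. Fauve and O. Thual, Phys. Rev. Lett. \textbf{64}, 282 (1990).
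\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed.
(Springer, Berlin, 1976).
\end{thebibliography}

\end{document}
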